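\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumitem}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\numberwithin{equation}{section}

\title[Faces of the set of coherent distributions]{Every metrizable compact convex set is a face \\ of the set of coherent distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to affine homeomorphism, all closed faces of $\mathcal{C}$, the set of two-variate coherent distributions on $[0,1]^2$. Every metrizable compact convex set occurs, and it occurs inside every nonempty open subset of $\mathcal{C}$. The face can be chosen to consist of non-atomic measures with common marginals, and to be the solution set of a two-receiver persuasion problem with a smooth state-dependent payoff. It follows that extremality in $\mathcal{C}$ cannot be recognized from the null sets of the conditional laws of the opinions. The same construction shows that every metrizable compact convex set is the set of optimal plans of a Monge--Kantorovich problem on $[0,1]^2$ with Lebesgue marginals and a smooth cost. Both results come from a realization theorem for invariant measures of closed relations on the Cantor set.
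\end{abstract}

\maketitle

\section{Introduction}

Following Dawid, DeGroot and Mortera \cite{DDM}, a random vector $(X,Y)$ is called coherent if
\begin{equation}\label{experts}
X=\mathbb{P}(E|\mathcal{G}) \qquad \text{and} \qquad Y=\mathbb{P}(E|\mathcal{H}) \qquad \text{almost surely},
\end{equation}
for some event $E$ and some sub-$\sigma$-fields $\mathcal{G}$, $\mathcal{H}$. One thinks of $X$ and $Y$ as forecasts of $E$ issued by two experts who agree on the underlying probability but have access to different data. The number $p=\mathbb{P}(E)=\mathbb{E}X=\mathbb{E}Y$ is their prior. We write $\mathcal{C}$ for the family of laws of coherent vectors. It is convex and weak$^*$ compact, see \cite{DP, BP}.

Much of the literature concerns linear optimization over $\mathcal{C}$. In probability, one asks how far apart two coherent opinions can be \cite{BPal, BP, asymp, Krav}. In economics, $\mathcal{C}$ is the set of feasible joint posterior beliefs \cite{ABST}, and a sender who privately informs two receivers maximizes
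\begin{equation}\label{payoff}
\mathbb{E}\big[v_1(X,Y)\mathbf{1}_E+v_0(X,Y)\mathbf{1}_{E^c}\big]
\end{equation}
over all models \eqref{experts}, for given payoffs $v_0,v_1$; see \cite{ABS}. Such problems lead to the question about the extreme points, and more generally the faces, of $\mathcal{C}$. (A convex set $F\subset\mathcal{C}$ is a face if it contains both ends of every segment of $\mathcal{C}$ whose relative interior it meets.) The problem of describing $\mathrm{ext}(\mathcal{C})$ goes back to Dubins and Pitman \cite{DP} and was posed again in \cite{DDM, BP}.

Here is a summary of the progress so far. Burdzy and Pitman \cite{BP} conjectured that an extreme point has at most four atoms. This was disproved by Arieli, Babichenko, Sandomirskiy and Tamuz \cite{ABST} and by Zhu \cite{Zhu}. It is also shown in \cite{ABST} that extreme points are singular. Cichomski and Os\k{e}kowski \cite{asymp} proved that the support of a finitely supported extreme point is an axial path without cycles, and Kravchenko \cite{Krav} showed that arbitrarily long paths arise as optimizers of quadratic functionals. In \cite{noatoms}, Cichomski and Os\k{e}kowski constructed an extreme point without atoms. It lives on the diagonal and the graph of a tent map, and its extremality comes from the ergodicity of that map. These results leave room for the hope that the geometry of $\mathcal{C}$ is governed by paths and ergodic transformations, and that its faces form a restricted class of convex sets.

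The purpose of this article is to show that there is no restriction at all. Throughout, a \emph{compact convex set} is a nonempty compact convex subset of a locally convex Hausdorff space. By a \emph{Borel graph} we mean a set of the form $\{(x,y):y=\varphi(x)\}$ or $\{(x,y):x=\varphi(y)\}$, with $\varphi$ Borel. A \emph{representation} of $m\in\mathcal{C}$ is the pair $(\mu,\nu)$ of measures $\mathbb{P}(\{(X,Y)\in\cdot\}\cap E)$ and $\mathbb{P}(\{(X,Y)\in\cdot\}\cap E^c)$ in some model \eqref{experts} with $(X,Y)\sim m$. Our main result reads as follows.

\begin{thm}\label{main}
Let $K$ be a metrizable compact convex set. Let $m\in\mathcal{C}$ have prior $p\in(0,1)$ and let $U$ be a weak$^*$ neighborhood of $m$. Then $U$ contains a closed face $F$ of $\mathcal{C}$ which is affinely homeomorphic to $K$. In addition, we may require the following.
\begin{enumerate}[label=(\roman*)]
\item All members of $F$ have prior $p$ and the same pair of non-atomic marginals. Each has exactly one representation $(\mu,\nu)$, and $\mu$ is common to all of them.
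\item No member of $F$ is concentrated on countably many Borel graphs.
\item There are $v_0,v_1\in C^\infty([0,1]^2)$ such that $F$ is the set of laws of $(X,Y)$ in the models which maximize \eqref{payoff}.
\end{enumerate}
\end{thm}

Every nonempty closed face of $\mathcal{C}$ is a metrizable compact convex set, so this is a complete list of the faces up to affine homeomorphism. It includes discs, Hilbert cubes and $\mathcal{C}$ itself. The list is the same for any number $n\ge2$ of experts, because the laws with $X_2=\dots=X_n$ form a face isomorphic to $\mathcal{C}$. For a single expert, in contrast, all closed faces are simplices. The dependence of the payoff on $E$ is used in (iii); we make no claim about faces exposed by functions of $(X,Y)$ alone, which are the subject of a question in \cite{Krav}.

Theorem \ref{main} also limits the form that a solution of the Dubins--Pitman problem can take. For a finitely supported law with a representation $(\mu,\nu)$, extremality depends only on which points are charged by $\mu$ and which by $\nu$. No criterion of this type is valid in general.

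\begin{cor}\label{nocrit}
\begin{enumerate}[label=(\alph*)]
\item There are coherent distributions $m,m'$ with the same marginals and with unique representations $(\mu,\nu)$ and $(\mu,\nu')$, such that $\nu$ and $\nu'$ have the same null sets, $m$ is extreme and $m'$ is not.
\item There is an extreme point of $\mathcal{C}$ which is not the unique maximizer of \eqref{payoff} for any bounded Borel $v_0,v_1$, even among the coherent laws with the same marginals.
\end{enumerate}
\end{cor}

There is an older, parallel problem for doubly stochastic measures, that is, measures on $[0,1]^2$ with Lebesgue marginals. This is Birkhoff's Problem 111; see \cite{AKM} for a survey. Losert \cite{Losert} found two distinct extreme doubly stochastic measures, one absolutely continuous with respect to the other, and also an extreme one which is not carried by countably many graphs. Kun \cite{Kun} constructed a relation which carries exactly one coupling, with non-atomic conditional laws. Our method describes all closed faces in this setting as well.

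\begin{thm}\label{transport}
For every metrizable compact convex set $K$ there is $\psi\in C^\infty([0,1]^2)$ such that the doubly stochastic measures minimizing $\gamma\mapsto\int\psi\,\mathrm{d}\gamma$ form a set affinely homeomorphic to $K$. Every minimizer vanishes on all Borel graphs.
\end{thm}

When $K$ is a point, this is essentially Kun's theorem. His work is the closest to ours in method, and we explain the relation in the next section. Sections 3 and 4 contain the main construction. In Section 5 we prove Theorem \ref{main}, and in Section 6 we prove the other two statements.

\section{Main tools and outline of the proof}

\subsection{Representations of coherent distributions}
For a measure $\gamma$ on a product of two spaces, $\gamma^x$ and $\gamma^y$ denote its first and second marginal. We write $T_*\gamma$ for the image of $\gamma$ under a map $T$, and $g\gamma$ for the measure with density $g$ with respect to $\gamma$. The following definition is taken from \cite{asymp}.

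\begin{defi}
The cone $\mathcal{R}$ consists of all pairs $(\mu,\nu)$ of finite nonnegative Borel measures on $[0,1]^2$ such that
$$(1-x)\,\mu^x=x\,\nu^x \qquad\text{and}\qquad (1-y)\,\mu^y=y\,\nu^y.$$
\end{defi}

These identities say that $X=\mathbb{P}(E|X)$ and $Y=\mathbb{P}(E|Y)$. Thus a probability measure $m$ is coherent if and only if $m=\mu+\nu$ for some $(\mu,\nu)\in\mathcal{R}$, and such pairs are precisely its representations \cite{ABST, asymp}. As in \cite{noatoms}, we call $\mu$ the red mass and $\nu$ the blue mass. We will use the following observation from \cite[Section 3]{noatoms}.

\begin{prop}\label{tworep}
Let $(\mu,\nu)$ and $(\mu',\nu')$ be representations of the same measure $m$, and let $\delta_+-\delta_-$ be the Jordan decomposition of $\mu-\mu'$. Then $\delta_+\le\mu$, $\delta_-\le\nu$, $\delta_+^x=\delta_-^x$ and $\delta_+^y=\delta_-^y$.
\end{prop}

\begin{proof}
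The inequalities follow from $-\nu\le\nu'-\nu=\mu-\mu'\le\mu$. The identities hold because $\mu$ and $\mu'$ both have marginals $x\,m^x$ and $y\,m^y$.
\end{proof}

\subsection{On the idea behind the construction}
Call a finite nonnegative measure $\gamma$ on $\Sigma\times\Sigma$ a \emph{circulation} if $\gamma^x=\gamma^y$. In the example of \cite{noatoms}, the red mass lies on the diagonal, and this forces the blue mass to be a circulation. A circulation on the graph of a map is the same thing as an invariant measure of the map, which is how ergodicity enters. The invariant probability measures of a continuous map of a compact metric space form a Choquet simplex, and every metrizable simplex occurs by a theorem of Downarowicz \cite{Down}. To get beyond simplices, we replace the map with a closed relation (for invariant measures of relations, see \cite{MA}). The heart of the paper is the following statement.

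\begin{thm}\label{core}
Let $K$ be a metrizable compact convex set. There are a Cantor set $\Sigma$, a non-atomic probability measure $\rho$ on $\Sigma$ with full support, a compact set $\Gamma\subset\Sigma\times\Sigma$, and an affine homeomorphism $k\mapsto\gamma_k$ of $K$ onto the set of all probability circulations concentrated on $\Gamma$. For every $k\in K$ we have $\gamma_k^x=\gamma_k^y=\rho$, and $\gamma_k$ vanishes on all Borel graphs.
\end{thm}

The relation $\Gamma$ will be an inverse limit of finite directed graphs, a standard way to build Cantor systems (cf.\ \cite{GM}). We describe $K$ by countably many linear equations and inequalities, and we impose them one at a time. An inequality $a\ge0$ is imposed by creating an edge whose weight is proportional to $a$. An equation $\sum_e c(e)g(e)=0$ for the edge weights $g(e)$ is imposed by passing to a graph on which $c$ is, up to a bounded error, the increment of a height function. Such increments integrate to zero against every circulation.

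This use of height functions on large finite pieces of a covering graph is due to Kun \cite{Kun}, who employed it to eliminate all couplings but one. We have to eliminate the unwanted circulations while keeping a prescribed convex family. Moreover, the family must be lifted exactly and affinely, with positive weights and with marginals independent of the parameter. We achieve this by averaging the vertical translates of finitely many closed walks.

Finally, to obtain a face near a given $m\in\mathcal{C}$, we replace each red diagonal point with a long axial path whose law is close to $m$.

\subsection{Finite models}\label{models}
Fix $K$. Countably many continuous linear functionals separate its points, so we may assume that
$$0\in K\subset\mathbb{R}^{\mathbb{N}}.$$
Let $\mathcal{A}$ be the $\mathbb{Q}$-vector space of affine forms $a(t)=q_0+q_1t_1+\dots+q_nt_n$, where $n$ is arbitrary and the coefficients are rational. Equalities in $\mathcal{A}$ are understood coefficientwise. Let $\mathcal{A}_+$ be the countable set of those forms which are strictly positive on $K$. Then $\mathcal{A}=\mathcal{A}_+-\mathcal{A}_+$ and
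\begin{equation}\label{separation}
K=\{t\in\mathbb{R}^{\mathbb{N}}: a(t)\ge0 \text{ for all } a\in\mathcal{A}_+\}.
\end{equation}
Indeed, if $t\notin K$, then by compactness the same is true after projecting to some $\mathbb{R}^n$, where a rational hyperplane strictly separates the point from the set.

A directed graph is a pair $G=(V,\mathcal{E})$ with $\mathcal{E}\subset V\times V$; loops are allowed. An edge $(u,v)$ has tail $u$ and head $v$. Functions on $\mathcal{E}$ are regarded as measures on $V\times V$, so they have marginals and images. A set of edges is \emph{axially connected} if any two of its members are joined by a chain within the set, in which consecutive edges share a tail or share a head.

\begin{defi}
A \emph{model} is a finite directed graph $G=(V,\mathcal{E})$ with a function $f:\mathcal{E}\to\mathcal{A}_+$ such that
\begin{enumerate}[label=(M\arabic*)]
\item $f^x=f^y$, and this common marginal is a probability vector not depending on $t$;
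\item $G$ is connected when the directions of edges are ignored;
\item there is a nonempty axially connected set $\mathcal{E}_0\subset\mathcal{E}$ such that $f(e)$ is a constant form for all $e\notin\mathcal{E}_0$.
\end{enumerate}
A model $(G',f')$ together with a map $\pi:V'\to V$ is a \emph{refinement} of $(G,f)$ if $\pi$ sends edges to edges and $\pi_*f'=f$. A \emph{constraint} of $(G,f)$ is a function $c:\mathcal{E}\to\mathbb{Z}$ with $\sum_ec(e)f(e)=0$ in $\mathcal{A}$.
\end{defi}

For $k\in K$, let $f_k(e)$ be the value of the form $f(e)$ at $k$. Then $f_k$ is a strictly positive probability circulation on $G$. If $c$ is a constraint of $(G,f)$, then $c\circ\pi$ is a constraint of any refinement.

To control the mass of Borel graphs, we need one more quantity. Given a map $\xi$ of $V$ into a finite set $W$, let $\alpha(f,\xi)$ be the supremum of the numbers
\begin{equation}\label{alpha}
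f_k\big(\{(u,v):\xi(v)=\varphi(u)\}\big)\qquad\text{and}\qquad f_k\big(\{(u,v):\xi(u)=\varphi(v)\}\big)
\end{equation}
over all $k\in K$ and all $\varphi:V\to W$.

\section{Two refinements of a model}

The first refinement takes care of an inequality. It also spreads out the conditional laws.

\begin{prop}\label{split}
Let $(G,f)$ be a model, $a\in\mathcal{A}_+$ and $M\ge2$ an integer. There is a refinement $(G',f',\pi)$ such that
\begin{enumerate}[label=(\alph*)]
\item some value of $f'$ is a positive rational multiple of $a$;
\item $\alpha(f',\mathrm{id})\le2/M$;
\item $\alpha(f',\xi\circ\pi)\le\alpha(f,\xi)$ for every $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $V'=V\times\{1,\dots,M\}$ and let $\pi$ be the projection. Replace each edge $e=(u,v)$ by the $M\times M$ block of all edges $((u,i),(v,j))$, each of weight $f(e)/M^2$. Next, pick $e_0\in\mathcal{E}_0$ and a rational $\theta>0$ such that $\theta a<2f(e_0)/M^2$ on $K$. In the block of $e_0$, change the entries $(1,1)$ and $(2,2)$ to $\theta a$, and the entries $(1,2)$ and $(2,1)$ to $2f(e_0)/M^2-\theta a$.

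All weights belong to $\mathcal{A}_+$, and every row and column in the block of an edge $e$ sums to $f(e)/M$. This gives $\pi_*f'=f$ and (M1). Condition (M2) is clear, and (M3) holds for the union of the blocks over $\mathcal{E}_0$. Part (a) holds by construction.

On $K$, each entry in the block of $(u,v)$ is at most $2f(u,v)/M^2\le2f^x(u)/M^2$. A set containing at most one edge with each tail therefore has mass at most $2/M$. The same is true for heads, which gives (b). Finally, by the formula for the row sums, the first number in \eqref{alpha} for $f'$, $\xi\circ\pi$ and $\varphi$ is the average over $i$ of the corresponding numbers for $f$, $\xi$ and $\varphi(\cdot,i)$. The second is handled by the column sums, and (c) follows.
\end{proof}

The second refinement takes care of an equation. This is the key step.

\begin{prop}\label{impose}
Let $c$ be a constraint of a model $(G,f)$ and let $\varepsilon>0$. There is a refinement $(G',f',\pi)$ such that
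\begin{enumerate}[label=(\alph*)]
\item every probability circulation $g$ on $G'$ satisfies $\big|\sum_{e\in\mathcal{E}}c(e)\,\pi_*g(e)\big|\le1$;
\item $\alpha(f',\xi\circ\pi)\le\alpha(f,\xi)+\varepsilon$ for every $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=b+\sum_{i=1}^nt_id_i$, where $b$ and $d_i$ are rational functions on $\mathcal{E}$. Since $0\in K$, the function $b$ is a strictly positive probability circulation. By (M1) and (M3), each $d_i$ has both marginals equal to zero and vanishes outside $\mathcal{E}_0$. Since $c$ is a constraint,
\begin{equation}\label{nodrift}
\sum_ec(e)b(e)=0\qquad\text{and}\qquad\sum_ec(e)d_i(e)=0,\quad i=1,\dots,n.
\end{equation}
Fix a positive integer $D$ such that $Db$ and all $Dd_i$ are integer-valued.

Consider the infinite graph $\widetilde G$ with vertex set $V\times\mathbb{Z}$; the second coordinate is called the height. For $e=(u,v)\in\mathcal{E}$, $j\in\{-1,0,1\}$ and $h\in\mathbb{Z}$, it has the edge
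$$[e,j,h]\ =\ \big((u,h),\,(v,h+c(e)+j)\big).$$
Different triples give different edges. The graph $G'$ will be a finite subgraph of $\widetilde G$, and $\pi$ will be the projection onto $V$. Then (a) is automatic. Indeed, the increment of the height integrates to zero against $g$, and along $[e,j,h]$ this increment differs from $c(e)$ by at most $1$. It remains to construct $G'$ and $f'$.

\smallskip
\emph{Step 1. Lifting $b$.} The multigraph with $Db(e)$ copies of each edge $e$ is connected, and its in-degrees are equal to its out-degrees. So it has an Euler circuit, which has length $D$ and starts at some vertex $v_0$. By \eqref{nodrift}, the sum of $c$ along the circuit is zero. Go around the circuit three times and lift this walk to $\widetilde G$, starting from $(v_0,0)$ and using the following values of $j$ in the three laps:
$$(1,0,\dots,0),\qquad(0,1,\dots,1),\qquad(-1,-1,\dots,-1).$$
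The lifted walk is at $(v_0,1)$ after the first lap, and it is back at $(v_0,0)$ after the third. Let $\tilde b$ be the number of traversals of an edge of $\widetilde G$, divided by $3D$. Then $\tilde b$ is a finitely supported circulation. Each position in the circuit is used once with each value of $j$, so
\begin{equation}\label{liftb}
\sum_h\tilde b[e,j,h]=b(e)/3\qquad\text{for all } e,j.
\end{equation}

\smallskip
\emph{Step 2. Lifting $d_i$.} Form a bipartite directed multigraph with a left vertex for each tail and a right vertex for each head of an edge of $\mathcal{E}_0$. For $e=(u,v)\in\mathcal{E}_0$ and each $j\in\{-1,0,1\}$, draw $1+D\max\{d_i(e),0\}$ arcs from the left $u$ to the right $v$, and $1+D\max\{-d_i(e),0\}$ arcs in the opposite direction. Label all of them $(e,j)$. This multigraph is connected by (M3). Its in-degrees equal its out-degrees, because $d_i$ has zero marginals. So it has an Euler circuit.

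Lift the circuit to $\widetilde G$, starting at height $0$. An arc labeled $(e,j)$ is lifted to the appropriate edge $[e,j,h]$, traversed forwards if the arc goes from left to right and backwards otherwise. By \eqref{nodrift}, the total change of height is
$$\sum_{e,j}Dd_i(e)\big(c(e)+j\big)=0,$$
so the lifted walk is closed. Let $\tilde d_i$ be the number of forward traversals minus the number of backward traversals, divided by $3D$. A visit to a left vertex consists of a backward and a forward traversal of two edges with the same tail. Likewise, a visit to a right vertex pairs two edges with the same head. Hence both marginals of $\tilde d_i$ vanish. Furthermore, $\tilde d_i$ is supported on finitely many edges lying over $\mathcal{E}_0$, and
\begin{equation}\label{liftd}
\sum_h\tilde d_i[e,j,h]=d_i(e)/3\qquad\text{for all } e,j.
\end{equation}

\smallskip
\emph{Step 3. Choice of parameters.} Let $R\ge1$ be an integer such that $\tilde b$ and all $\tilde d_i$ vanish for $|h|>R$. By the compactness of $K$, there are rationals $0<\eta<\min\{1,\varepsilon/2\}$ and $C>0$ such that
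\begin{equation}\label{etaC}
f_k(e)>\eta\,b(e)\qquad\text{and}\qquad\sum_{i=1}^n|k_i|\sum_h\big|\tilde d_i[e,j,h]\big|<C\,b(e)/3
\end{equation}
for all $k\in K$ and all $e,j$. Take an integer $N>4R$ with
$$8RC/N<\eta\qquad\text{and}\qquad\big(2R+\max|c|+1\big)/N<\varepsilon/2.$$
Below, all intervals consist of integers. Put $B=[1-2R,2R]\cup[N-2R+1,N+2R]$, so that $|B|=8R$.

The set of all edges of $\widetilde G$ lying over $\mathcal{E}_0$ is axially connected. To see this, note that the edges $[e,j,h]$ with fixed $e,h$ share a tail, while $[e,1,h]$ and $[e,0,h+1]$ share a head. So the lifts of a single edge are axially connected. Moreover, two edges with a common tail or head have lifts with the same property. Consequently, there is a finite axially connected set $\mathcal{E}_0'$ containing all $[e,j,h]$ with $e\in\mathcal{E}_0$ and $h\in[1-R,N+R]$.

By \eqref{liftb}, every edge of $\widetilde G$ is a vertical translate of an edge in the support of $\tilde b$. So we can choose a finite interval $I\supset[1-2R,N+2R]$ such that
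$$\mathcal{E}'=\big\{[e,j,h]:\ \tilde b[e,j,h-s]>0\text{ for some } s\in I\big\}$$
contains $\mathcal{E}_0'$. Let $G'$ be the graph formed by these edges and their endpoints. It is connected, since it is a union of consecutive translates of a walk which visits both $(v_0,0)$ and $(v_0,1)$. Finally, define a probability vector on $I$ by
$$w=\frac{1-\eta}{N}\,\mathbf{1}_{[1,N]}+\frac CN\,\mathbf{1}_B+\theta\,\mathbf{1}_I,\qquad\text{where}\quad\theta=\frac{\eta-8RC/N}{|I|}>0.$$

\smallskip
\emph{Step 4. The new weights.} Put
\begin{equation}\label{newf}
f'[e,j,h]\ =\ \sum_{s\in I}w(s)\,\tilde b[e,j,h-s]\ +\ \frac1N\sum_{i=1}^nt_i\sum_{s=1}^N\tilde d_i[e,j,h-s].
\end{equation}
The first term is a probability circulation with support $\mathcal{E}'$. The second term has zero marginals and vanishes outside $\mathcal{E}_0'$. This gives (M1) and (M3), and (M2) was checked above. By \eqref{liftb} and \eqref{liftd}, we have $\pi_*f'=f$. We verify that $f'$ is strictly positive on $K$ for each edge of $\mathcal{E}'$. Only the indices $s$ with $|h-s|\le R$ contribute to \eqref{newf}, and there are three cases.

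If $h\in[R+1,N-R]$, then all these indices lie in $[1,N]$. So \eqref{liftb}, \eqref{liftd} and \eqref{etaC} yield
\begin{equation}\label{bulk}
f'_k[e,j,h]\ \ge\ \frac{(1-\eta)b(e)}{3N}+\frac{f_k(e)-b(e)}{3N}\ =\ \frac{f_k(e)-\eta b(e)}{3N}\ >\ 0.
\end{equation}
If $h\in[1-R,R]\cup[N-R+1,N+R]$, then all these indices lie in $B$. The first term of \eqref{newf} is at least $Cb(e)/(3N)$, and by \eqref{etaC} the second is strictly smaller in absolute value. For the remaining $h$ the second term vanishes. Thus $(G',f',\pi)$ is a refinement of $(G,f)$.

\smallskip
\emph{Step 5. Proof of (b).} Fix $k\in K$. Let $g_1$ give mass $f_k(e)/(3N)$ to each edge $[e,j,h]$ of $\widetilde G$ whose tail has height in $[1,N]$. Define $g_2$ in the same way using heads. Both are probability measures. By \eqref{bulk}, the measure $\min\{f_k',g_1\}$ has mass at least $(1-\eta)(1-2R/N)$. Hence, for every set $A$ of edges,
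$$f'_k(A)\le g_1(A)+\eta+\frac{2R}{N}\qquad\text{and}\qquad g_1(A)\le g_2(A)+\frac{\max|c|+1}{N}.$$
In particular, $f_k'(A)\le\min\{g_1(A),g_2(A)\}+\varepsilon$. Now take $\varphi:V'\to W$ and extend it arbitrarily to $V\times\mathbb{Z}$. If $A=\{(u',v'):\xi(\pi v')=\varphi(u')\}$, then
$$g_1(A)=\frac1N\sum_{h=1}^Nf_k\big(\{(u,v):\xi(v)=\varphi(u,h)\}\big)\le\alpha(f,\xi).$$
The second set in \eqref{alpha} is treated in the same way, with $g_2$ in place of $g_1$.
\end{proof}

\section{Proof of the realization theorem}

Enumerate $\mathcal{A}_+=\{a_1,a_2,\dots\}$. We build a sequence of models $(G_n,f^{(n)})$, with $G_n=(V_n,\mathcal{E}_n)$, each refining the previous one. For $l\ge n$, let $\pi_{l,n}:V_l\to V_n$ be the composed projection. The initial model $(G_0,f^{(0)})$ is a single loop of weight $1$. As soon as the $r$-th model is constructed, we list all its constraints as $c_{r,1},c_{r,2},\dots$, with repetitions allowed.

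To construct the $n$-th model, write $n=2^r(2s-1)$ and note that $r<n$. First, apply Proposition \ref{impose} to the $(n-1)$-st model, with the constraint $c_{r,s}\circ\pi_{n-1,r}$ and $\varepsilon=2^{-n}$. Then apply Proposition \ref{split} to the result, with $a=a_n$ and $M=2^{n+1}$. These choices guarantee that
\begin{equation}\label{alphabound}
\alpha\big(f^{(l)},\pi_{l,n}\big)\ \le\ 2^{-n}+\sum_{i>n}2^{-i}\ =\ 2^{1-n}\qquad\text{for } l\ge n\ge1.
\end{equation}

Let $\Sigma$ be the inverse limit of the finite sets $V_n$. We write its points as $u=(u_n)_{n\ge0}$ and set
$$\Gamma=\big\{(u,v)\in\Sigma\times\Sigma:\ (u_n,v_n)\in\mathcal{E}_n\text{ for all } n\big\}.$$
This set is compact. For $k\in K$, the measures $f_k^{(n)}$ are consistent, so they are the projections of a probability measure $\gamma_k$ concentrated on $\Gamma$. By (M1), both marginals of $\gamma_k$ are equal to a measure $\rho$ which does not depend on $k$. Every vertex of every model has positive mass, so $\rho$ has full support.

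\begin{prop}\label{nograph}
Each $\gamma_k$ vanishes on all Borel graphs.
\end{prop}

\begin{proof}
Let $\varphi:\Sigma\to\Sigma$ be Borel and fix $n\ge1$. Outside a set of arbitrarily small measure $\rho$, the $V_n$-valued function $u\mapsto\varphi(u)_n$ coincides with a function of $u_l$, for some $l\ge n$. By \eqref{alphabound},
$$\gamma_k\big(\{v=\varphi(u)\}\big)\le\gamma_k\big(\{v_n=\varphi(u)_n\}\big)\le2^{1-n}.$$
Now let $n\to\infty$. The set $\{u=\varphi(v)\}$ is handled symmetrically.
\end{proof}

Taking $\varphi$ constant, we see that $\rho$ has no atoms. So $\Sigma$ has no isolated points and is a Cantor set.

\begin{proof}[Proof of Theorem \ref{core}]
The mass which $\gamma_k$ gives to a cylinder is a continuous affine function of $k$. Hence $k\mapsto\gamma_k$ is affine and weak$^*$ continuous. By Proposition \ref{split}(a), these functions include a positive multiple of every $a\in\mathcal{A}_+$, so the map is injective. As $K$ is compact, it is a homeomorphism onto its image.

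It remains to show that every probability circulation $\gamma$ concentrated on $\Gamma$ is of the form $\gamma_k$. Its projection $g_n$ to $V_n\times V_n$ is a probability circulation on $G_n$. Let $c=c_{r,s}$ be any constraint of the $r$-th model. Applying Proposition \ref{impose}(a) at the stage $n=2^r(2s-1)$, we get $|\sum_ec(e)g_r(e)|\le1$. All integer multiples of $c$ are constraints too, so in fact
\begin{equation}\label{exact}
\sum_{e\in\mathcal{E}_r}c(e)\,g_r(e)=0.
\end{equation}

Define a $\mathbb{Q}$-linear functional $\Lambda:\mathcal{A}\to\mathbb{R}$ by
$$\Lambda\Big(\sum_{e\in\mathcal{E}_n}q_ef^{(n)}(e)\Big)=\sum_{e\in\mathcal{E}_n}q_e\,g_n(e),\qquad q_e\in\mathbb{Q}.$$
Every element of $\mathcal{A}_+$, and hence of $\mathcal{A}$, has an expansion of this type. Any two expansions of the same form can be pulled back to a common level without changing either side. Their difference is then a rational multiple of a constraint, so \eqref{exact} shows that $\Lambda$ is well defined.

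Taking all $q_e$ equal to $1$, we obtain $\Lambda(1)=1$. Put $k=(\Lambda(t_1),\Lambda(t_2),\dots)$. By linearity, $\Lambda(a)=a(k)$ for every $a\in\mathcal{A}$. Each $a\in\mathcal{A}_+$ is a positive rational multiple of some $f^{(n)}(e)$, so $a(k)=\Lambda(a)\ge0$. By \eqref{separation}, $k$ belongs to $K$. Finally, $g_n(e)=\Lambda(f^{(n)}(e))=f^{(n)}_k(e)$ for all $n$ and $e$, which means that $\gamma=\gamma_k$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Axial paths}
We encode an axial path by its sequence of masses, as in \cite{asymp}. Let $L\ge3$ be odd and let $z=(z_0,\dots,z_{L+1})\in[0,\infty)^{L+2}$. Odd entries are red and even entries are blue. With the convention $0/0=0$, set
$$\ell_i=\frac{z_i}{z_i+z_{i+1}}\quad(i\text{ odd}),\qquad\ell_i=\frac{z_{i+1}}{z_i+z_{i+1}}\quad(i\text{ even}),\qquad0\le i\le L.$$
Thus $\ell_i$ is the red fraction of the mass $z_i+z_{i+1}$. Define the points
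$$P_i=(\ell_i,\ell_{i-1})\quad(i\text{ odd}),\qquad P_i=(\ell_{i-1},\ell_i)\quad(i\text{ even}),\qquad1\le i\le L,$$
and the measure $\omega(z)=\sum_{i=1}^Lz_i\delta_{P_i}$. The point $P_i$ depends continuously on $z$ wherever $z_i>0$, so $\omega$ is weak$^*$ continuous on the whole orthant.

Let $\mathcal{P}$ be the set of all measures $\omega(z)$ with $z_0=z_{L+1}=0$, where $L$ is arbitrary. It is a convex cone: $\omega$ is homogeneous, and concatenating two sequences along a common zero adds the corresponding measures.

\begin{prop}\label{paths}
Every $m\in\mathcal{C}$ belongs to the weak$^*$ closure of $\mathcal{P}$.
\end{prop}

\begin{proof}
Let $(\mu,\nu)$ be a representation of $m$. Partition $[0,1]$ into finitely many short intervals $I_a$. For a small $\theta>0$, put
$$r(a,b)=\mu(I_a\times I_b)+\theta,\qquad s(a,b)=\nu(I_a\times I_b)+\theta,$$
$$x_a=\frac{r^x(a)}{r^x(a)+s^x(a)},\qquad y_b=\frac{r^y(b)}{r^y(b)+s^y(b)}.$$
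Since $\mu^x=x\,m^x$, the number $x_a$ tends to a point of $\overline{I_a}$ as $\theta\to0$, provided that $m^x(I_a)>0$. The same holds for $y_b$. So $m$ can be approximated by the measures $\mu'+\nu'$, where
$$\mu'=\sum_{a,b}r(a,b)\,\delta_{(x_a,y_b)}\qquad\text{and}\qquad\nu'=\sum_{a,b}s(a,b)\,\delta_{(x_a,y_b)}.$$

Let $L=2n+1$ and $z_0=z_{L+1}=0$. We generate random cells $e_1,\dots,e_L$ and masses $z_1,\dots,z_L$. Let $z_1=\sum_{a,b}r(a,b)$ and draw $e_1$ from $r/z_1$. Suppose that $e_i=(a,b)$.
\begin{itemize}
\item If $i$ is odd, take $e_{i+1}=(a,b')$ with probability $s(a,b')/s^x(a)$, and put $z_{i+1}=z_i\,s^x(a)/r^x(a)$.
\item If $i$ is even, take $e_{i+1}=(a',b)$ with probability $r(a',b)/r^y(b)$, and put $z_{i+1}=z_i\,r^y(b)/s^y(b)$.
\end{itemize}
By induction, $\mathbb{E}[z_i\mathbf{1}_{\{e_i=e\}}]$ equals $r(e)$ for odd $i$ and $s(e)$ for even $i$. Moreover, $\ell_i=x_a$ in the first case and $\ell_i=y_b$ in the second. Therefore $P_i=(x_a,y_b)$ whenever $1<i<L$ and $e_i=(a,b)$. It follows that $\mathbb{E}\,\omega(z)$ is the sum of $(n-1)\mu'+n\nu'$ and a measure of total mass $2z_1$. The measure $\mathbb{E}\,\omega(z)/n$ is a finite positive combination of members of $\mathcal{P}$, so it lies in $\mathcal{P}$. It converges to $\mu'+\nu'$ as $n\to\infty$.
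\end{proof}

\subsection{Joining the paths along $\Gamma$}
Let $\Sigma$, $\rho$, $\Gamma$ and $\gamma_k$ be as in Theorem \ref{core}. We now let $z$ depend on $u\in\Sigma$, so that $z_i$, $\ell_i$ and $P_i$ become functions on $\Sigma$.

\begin{defi}
A continuous map $z:\Sigma\to[0,\infty)^{L+2}$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $z_0$ and $z_{L+1}$ are equal to the same constant $\kappa>0$, the functions $z_2,\dots,z_L$ are strictly positive, and $z_1$ vanishes at exactly one point $u_*$;
\item the map $(i,u)\mapsto\ell_i(u)$ is injective on the pairs with $i$ odd, and also on the pairs with $i$ even.
\end{enumerate}
It is \emph{normalized} if $\kappa+\sum_{i=1}^L\int z_i\,\mathrm{d}\rho=1$.
\end{defi}

Fix a normalized admissible $z$. Put $Q(u,v)=(\ell_L(u),\ell_0(v))$; this blue point joins the end of the path indexed by $u$ to the beginning of the path indexed by $v$. With the sums running over $1\le i\le L$, define
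\begin{equation}\label{mk}
\mu=\sum_{i\text{ odd}}(P_i)_*(z_i\rho),\qquad\nu_k=\sum_{i\text{ even}}(P_i)_*(z_i\rho)+\kappa\,Q_*\gamma_k,\qquad m_k=\mu+\nu_k.
\end{equation}
The measures $\mu$ and $\nu_k$ are concentrated on the compact sets
$$S_1=\bigcup_{i\text{ odd}}P_i(\Sigma)\qquad\text{and}\qquad S_0=\bigcup_{i\text{ even}}P_i(\Sigma)\ \cup\ Q(\Gamma),$$
respectively. By (A2), the maps $P_i$ and $Q$ are homeomorphic embeddings, and both unions are disjoint. So any finite nonnegative measures $\mu'$ on $S_1$ and $\nu'$ on $S_0$ can be uniquely written as
\begin{equation}\label{coord}
\mu'=\sum_{i\text{ odd}}(P_i)_*\sigma_i,\qquad\nu'=\sum_{i\text{ even}}(P_i)_*\sigma_i+Q_*\gamma,
\end{equation}
where $\sigma_i$ are measures on $\Sigma$ and $\gamma$ is a measure on $\Gamma$. Put $\sigma_0=\gamma^y$ and $\sigma_{L+1}=\gamma^x$. Then, with the sums running over $0\le i\le L$,
\begin{equation}\label{marg}
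\begin{aligned}
(\mu')^x&=\sum_{i\text{ odd}}(\ell_i)_*\sigma_i,&\qquad(\nu')^x&=\sum_{i\text{ odd}}(\ell_i)_*\sigma_{i+1},\\
(\mu')^y&=\sum_{i\text{ even}}(\ell_i)_*\sigma_{i+1},&\qquad(\nu')^y&=\sum_{i\text{ even}}(\ell_i)_*\sigma_i.
\end{aligned}
\end{equation}

\begin{prop}\label{rigid}
Let $\mu'$ and $\nu'$ be concentrated on $S_1$ and $S_0$, respectively, and have total mass $1$ together. Then $(\mu',\nu')\in\mathcal{R}$ if and only if $(\mu',\nu')=(\mu,\nu_k)$ for some $k\in K$.
\end{prop}

\begin{proof}
By \eqref{marg}, (A2) and the definition of $\ell_i$, the pair belongs to $\mathcal{R}$ if and only if
\begin{equation}\label{balance}
z_{i+1}\,\sigma_i=z_i\,\sigma_{i+1},\qquad i=0,1,\dots,L.
\end{equation}
For $(\mu,\nu_k)$ we have $\sigma_i=z_i\rho$ for all $0\le i\le L+1$, so \eqref{balance} holds.

Conversely, assume \eqref{balance}. Using it for $i=L,L-1,\dots,1$ and recalling (A1), we get $\sigma_i=z_i\gamma^x/\kappa$ for $1\le i\le L$. The equation with $i=0$ then reads $z_1\gamma^y=z_1\gamma^x$. Hence $\gamma^x$ and $\gamma^y$ agree outside the single point $u_*$. Their total masses are equal, so $\gamma$ is a circulation. By Theorem \ref{core}, it is a multiple of some $\gamma_k$. Therefore $(\mu',\nu')$ is a multiple of $(\mu,\nu_k)$, and the normalization forces the factor to be $1$.
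\end{proof}

\begin{prop}\label{unique}
The pair $(\mu,\nu_k)$ is the only representation of $m_k$.
\end{prop}

\begin{proof}
Take any representation of $m_k$, and let $\delta_+\le\mu$ and $\delta_-\le\nu_k$ be the measures from Proposition \ref{tworep}. They are concentrated on $S_1$ and $S_0$, so the pair $(\delta_+,\delta_-)$ can be written in the form \eqref{coord}. Their marginals coincide, so \eqref{marg} gives $\sigma_0=\sigma_1=\dots=\sigma_{L+1}$. In particular, $\gamma$ is a circulation on $\Gamma$. By Theorem \ref{core}, all $\sigma_i$ are equal to $\beta\rho$ for some $\beta\ge0$. Now $\delta_+\le\mu$ implies $\beta\rho\le z_1\rho$. Since $z_1$ is continuous, $z_1(u_*)=0$ and $\rho$ has full support, we must have $\beta=0$. Thus $\delta_+=\delta_-=0$.
\end{proof}

\begin{prop}\label{face}
The set $F=\{m_k:k\in K\}$ is a closed face of $\mathcal{C}$, and $k\mapsto m_k$ is an affine homeomorphism of $K$ onto $F$. Apart possibly from the value of the common prior, $F$ has properties (i)--(iii) of Theorem \ref{main}.
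\end{prop}

\begin{proof}
We have $F\subset\mathcal{C}$ by Proposition \ref{rigid}. The map $k\mapsto m_k$ is affine and continuous. It is injective, since $m_k-m_{k'}=\kappa\,Q_*(\gamma_k-\gamma_{k'})$. So $F$ is compact, convex and affinely homeomorphic to $K$.

Suppose that $m_k=\beta m'+(1-\beta)m''$, where $m',m''\in\mathcal{C}$ and $0<\beta<1$. Choose representations $(\mu',\nu')$ and $(\mu'',\nu'')$ of $m'$ and $m''$. Their convex combination represents $m_k$, so by Proposition \ref{unique} it is equal to $(\mu,\nu_k)$. Hence $\mu',\mu''$ are concentrated on $S_1$ and $\nu',\nu''$ on $S_0$. Proposition \ref{rigid} gives $m',m''\in F$, so $F$ is a face.

By \eqref{marg} with $\sigma_i=z_i\rho$, the marginals of $m_k$ are non-atomic and do not depend on $k$. Together with Proposition \ref{unique}, this gives (i). Since $\ell_0$ and $\ell_L$ are homeomorphic embeddings, the preimage under $Q$ of a Borel graph is contained in a Borel graph. So the part $\kappa\,Q_*\gamma_k$ of $m_k$ vanishes on all Borel graphs, and (ii) follows.

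For (iii), recall that every closed subset of the plane is the zero set of a nonnegative $C^\infty$ function. Choose smooth $v_1,v_0\le0$ with zero sets $S_1$ and $S_0$. In a model with representation $(\mu',\nu')$, the payoff \eqref{payoff} equals $\int v_1\,\mathrm{d}\mu'+\int v_0\,\mathrm{d}\nu'\le0$. By Proposition \ref{rigid}, it is zero exactly when $(\mu',\nu')=(\mu,\nu_k)$ for some $k$.
\end{proof}

\subsection{The choice of an admissible map}
It remains to place the face inside $U$ and to adjust its prior.

\begin{proof}[Proof of Theorem \ref{main}]
We use the distance
$$d(m',m'')=\sup\Big\{\Big|\int g\,\mathrm{d}(m'-m'')\Big|:\ |g|\le1,\ g\text{ is $1$-Lipschitz}\Big\},$$
which metrizes the weak$^*$ convergence of finite nonnegative measures on the square. Fix a small $\varepsilon>0$. By Proposition \ref{paths}, there is a vector $\zeta$ with $\zeta_0=\zeta_{L+1}=0$ and $d(\omega(\zeta),m)<\varepsilon$. Inserting two zeros at the beginning, we may also assume that $\zeta_1=0$.

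Since $\omega$ is continuous, we can perturb $\zeta$, keeping $\zeta_1=0$ and $d(\omega(\zeta),m)<\varepsilon$, so that
$$\zeta_0=\zeta_{L+1}=\kappa\in(0,\varepsilon)\qquad\text{and}\qquad\zeta_2,\dots,\zeta_L>0.$$
The ratios $\zeta_i/\zeta_{i+1}$, $2\le i\le L$, can be varied independently. So we may further assume that the numbers $\ell_2,\dots,\ell_L\in(0,1)$ associated with $\zeta$ are distinct. Note that $\ell_0=\ell_1=0$.

Take a homeomorphic embedding $\iota:\Sigma\to[0,1]$ with $\min\iota=0$. For $\theta>0$, put
$$z_i(u)=\zeta_i+\theta\,\iota(u)\quad(i\text{ odd}),\qquad z_i(u)=\zeta_i\quad(i\text{ even}).$$
Condition (A1) holds, and each $\ell_i(u)$ is a strictly increasing function of $\iota(u)$. If $\theta$ is small, the ranges of the functions $\ell_i$ with indices of the same parity are disjoint, which gives (A2). We can also ensure that $d(\omega(z(u)),m)<\varepsilon$ for all $u$. Then the measures
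$$\int_\Sigma\omega(z(u))\,\rho(\mathrm{d}u)+\kappa\,Q_*\gamma_k,\qquad k\in K,$$
are within $2\varepsilon$ of $m$. Dividing $z$ by their common total mass, we obtain a normalized admissible map for which $d(m_k,m)\le4\varepsilon$ for all $k$. In particular, the common prior $p'=\int x\,\mathrm{d}m_k$ satisfies $|p'-p|\le4\varepsilon$.

Finally, multiply all $z_i$ with odd $i$ by
$$\lambda=\frac{p\,(1-p')}{p'(1-p)}$$
and normalize again. The total red mass, which is the prior, becomes $p$. All the odds $\ell_i/(1-\ell_i)$ are multiplied by $\lambda$, so the map remains admissible and each $\ell_i$ moves by at most $|\log\lambda|$. The masses in \eqref{mk} are multiplied by factors between $\lambda$ and $1/\lambda$. Since $\lambda\to1$ as $\varepsilon\to0$, the resulting measures $m_k$ all lie in $U$ when $\varepsilon$ is small enough. Proposition \ref{face} completes the proof.
\end{proof}

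\section{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{nocrit}]
Note first that extreme points of a face of $\mathcal{C}$ are extreme in $\mathcal{C}$.

(a) Let $K$ be the closed unit disc in $\mathbb{R}^2$ and consider the face $\{m_k\}$ given by \eqref{mk}. Since $\nu_k+\nu_{-k}=2\nu_0$, each $\nu_k$ is absolutely continuous with respect to $\nu_0$. The dependence on $k$ is affine, so there is a Borel map $g:[0,1]^2\to\mathbb{R}^2$ such that
$$\nu_k=\big(1+\langle k,g\rangle\big)\,\nu_0,\qquad k\in K.$$
These densities are nonnegative. Using a countable dense set of parameters $k$, we infer that $|g|\le1$ almost everywhere with respect to $\nu_0$. So, for $|k|=1$, the density of $\nu_k$ vanishes only on $\{g=-k\}$, up to a null set. These sets are pairwise disjoint, hence all but countably many of them are $\nu_0$-null. For any such $k$, the measures $\nu_k$ and $\nu_0$ have the same null sets. The law $m_k$ is extreme, while $m_0$ is not.

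(b) Let $K$ be the convex hull of two disjoint unit discs in the plane, and let $k$ be an endpoint of one of its two boundary segments. Then $m_k$ is extreme. For bounded Borel $v_0,v_1$, the payoff $\int v_1\,\mathrm{d}\mu+\int v_0\,\mathrm{d}\nu_{k'}$ is an affine function of $k'\in K$. The only supporting line of $K$ at $k$ contains the whole segment. So if the payoff is maximal at $k$, then it is also maximal at all other points of the segment. The corresponding laws have the same marginals as $m_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transport}]
Take $\Sigma$, $\rho$, $\Gamma$ and $\gamma_k$ from Theorem \ref{core}, and a homeomorphic embedding $\iota:\Sigma\to[0,1]$. Put $q(u)=\rho(\{u':\iota(u')\le\iota(u)\})$. Since $\rho$ has no atoms, $q$ is a continuous surjection of $\Sigma$ onto $[0,1]$ which sends $\rho$ to the Lebesgue measure. A distribution function has only countably many intervals of constancy. Hence there is a countable set $A\subset[0,1]$ outside which every point has exactly one preimage, and $q^{-1}$ is continuous on $[0,1]\setminus A$. Note that $\rho(q^{-1}(A))=0$.

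The measures $\bar\gamma_k=(q\times q)_*\gamma_k$ are doubly stochastic and concentrated on the compact set $\bar\Gamma=(q\times q)(\Gamma)$. Since $q$ is injective outside a $\rho$-null set, they vanish on all Borel graphs, and the continuous affine map $k\mapsto\bar\gamma_k$ is injective.

Conversely, let $\bar\gamma$ be a doubly stochastic measure concentrated on $\bar\Gamma$. It is carried by $([0,1]\setminus A)^2$. Its image under $q^{-1}\times q^{-1}$ is a probability circulation on $\Gamma$, so it equals some $\gamma_k$. Thus $\bar\gamma=\bar\gamma_k$. It remains to take for $\psi$ a nonnegative $C^\infty$ function with zero set $\bar\Gamma$.
\end{proof}

\end{document}
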